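\documentclass{amsart}

\usepackage[a4paper,hmargin=3.5cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{mathpazo}
\usepackage{enumerate}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\dbar}{\overline{\partial}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\begin{document}

\title[Properly projecting minimal surfaces]
{An elementary construction of properly projecting minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


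\begin{abstract}
Alarc\'on and L\'opez proved that, given $\theta\in(0,\pi/2)$, every open Riemann surface carries a conformal minimal immersion $X=(X_1,X_2,X_3)$ into $\R^3$ with prescribed flux for which $X_3+\tan(\theta)|X_1|$ is positive and proper. We give a short proof of this theorem, including its approximation statement.

The analytic input is Mergelyan's theorem for functions and the solvability of the $\dbar$-equation. Surfaces are moved by one explicit L\'opez-Ros deformation, and the period problem becomes a system of linear equations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Properness was long expected to restrict the conformal type of a minimal surface in $\R^3$. Sullivan conjectured that proper minimal surfaces of finite topology are {\em parabolic}, meaning that their negative subharmonic functions are constant. Schoen and Yau \cite[p.~18]{SY} raised the same question for minimal surfaces which project properly into a plane. Morales \cite{Mo} disproved the first conjecture with a properly immersed conformal disc. Alarc\'on and L\'opez \cite{AL} then showed that there is no restriction at all:

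\begin{quote}
{\bf Theorem I} (Alarc\'on-L\'opez){\bf .} {\em Let $\Ncal$ be an open Riemann surface, $p:\Hcal_1(\Ncal,\Z)\to\R^3$ a homomorphism, and $\theta\in(0,\pi/2)$. Then some conformal minimal immersion $X=(X_1,X_2,X_3):\Ncal\to\R^3$ has the following properties:
\begin{itemize}
\item the function $X_3+\tan(\theta)|X_1|$ is positive and proper, and
\item the flux map of $X$ is $p$.
\end{itemize}}
\end{quote}

The half-space theorem \cite{HM} rules out $\theta=0$. Since $X_2$ does not appear in the first property, the question of Schoen and Yau is answered as well:

\begin{quote}
{\bf Corollary} (\cite{AL}){\bf .} {\em Every open Riemann surface is the conformal structure of a minimal surface in $\R^3$ which projects properly into a plane.}
\end{quote}

In its full form \cite[Theorem 5.6]{AL}, the theorem also says that $X$ may be chosen close to a given immersion on a Runge region. The purpose of this paper is to give a simpler proof of that full form (see Theorem \ref{th:main}, where $X_3+\tan(\theta)|X_1|$ is made larger than an arbitrary continuous function).

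The original proof rests on two Mergelyan theorems for generalized minimal immersions of a region with arcs attached: a general one, and one which keeps a coordinate function fixed \cite[Theorem 4.9]{AL}. Each requires the solution of a nonlinear period problem. Alarc\'on, Forstneri\v c and L\'opez extended this argument to $\R^n$ in \cite{AFL1}, and their version is now the standard one \cite[Theorems 3.6.1, 3.7.1 and 3.10.3]{AFL3}. It uses the Oka principle for the null quadric, period dominating sprays and convex integration. Recently Alarc\'on and Forstneri\v c \cite{AF} constructed continuous families of properly projecting minimal surfaces. They replace the theorem with a fixed coordinate by L\'opez-Ros deformations and further convex integration lemmas, again on the basis of an Oka principle.

We use none of these approximation theorems, and we need no sprays, convex integration or implicit function theorem. Two observations take their place.

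The first concerns a L\'opez-Ros deformation whose parameter has size $1/\delta$ on an arc of length $\delta$. Up to a small error, it adds a Dirac mass to the Weierstrass data, and the coefficient of this mass can be any null vector. On a loop, this changes a period by a chosen amount. On an arc joining two sets, it translates one of them and leaves the other in place. So the same operation prescribes the flux and produces properness.

The second is that the coordinate which the deformation preserves need only be preserved approximately, and only on a compact set. We may therefore remove the error in the periods by multiplying the Weierstrass data by $1+f$, which is a {\em linear} problem for $f$. The solution lies in a fixed finite dimensional space of functions, so it is small even where the deformed data are out of control.

Several ideas come from earlier work. The division of a collar into rectangles, each pushed parallel to one face of a wedge, is that of \cite{AL}; we treat one rectangle at a time, as in \cite{DF}. The deformation of \cite{LR} was combined with Runge's theorem by Nadirashvili \cite{Na}. Parameters with a pole were used in \cite{Mo,MM} to push points in a chosen direction, and Lemma \ref{lem:jump} is a relative of that device. Controlling periods by scalar multipliers is the method of \cite{AFL2}, and the surjectivity in Lemma \ref{lem:periods} is the period domination proved in Sections 2 and 3 of that paper. The first half of the proof of Lemma \ref{lem:extension} establishes a known fact (compare \cite{Ro} and \cite[Lemma 4.3]{AL}) by the classical argument for the second Cousin problem. Our contribution is Lemma \ref{lem:jump}, with its linear correction of periods, and the reduction of the theorem to it.

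Sections \ref{sec:riemann} and \ref{sec:wei} collect the classical material on Riemann surfaces and minimal surfaces. Section \ref{sec:approx} contains the analysis, and Theorem I is proved in Section \ref{sec:proper}.

\section{Preliminaries on Riemann Surfaces}\label{sec:riemann}

We fix a connected open Riemann surface $\Ncal$, with a conformal metric to measure paths and 1-forms. We write $\Ocal(\Ncal)$ for its space of holomorphic functions, $S^\circ$ for the interior in $\Ncal$ of a compact set $S$, and $\|\cdot\|_{0,S}$ and $\|\cdot\|_{1,S}$ for the $\mathcal{C}^0$ and $\mathcal{C}^1$ norms on $S$. Paths are piecewise smooth, and arcs are smoothly embedded compact intervals.

A compact set is {\em Runge} if no component of its complement is relatively compact. A {\em region} is a compact connected surface with boundary in $\Ncal$; its boundary is smooth unless we say otherwise. Holomorphic objects and minimal immersions {\em on} a region are understood to be defined on a connected neighborhood of it.

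We shall use two classical theorems.

\begin{theorem}[Mergelyan-Bishop \cite{Bi}; see also \cite{FFW}]\label{th:bishop}
If $S\subset\Ncal$ is a compact Runge set, then every continuous function $S\to\C$ which is holomorphic in $S^\circ$ is a uniform limit on $S$ of functions in $\Ocal(\Ncal)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 25.6]{Fo}}]\label{th:dbar}
On an open Riemann surface, every smooth $(0,1)$-form equals $\dbar u$ for some smooth function $u$.
\end{theorem}

\begin{definition}
Let $V$ be a Runge region. A {\em spine} of $V$ is a subcomplex $S$ of a smooth triangulation of $V$ such that $V$ deformation retracts onto $S$ and every component of $V\setminus S$ meets $\partial(V)$. An arc $\gamma:[0,1]\to S$ is {\em free} if $\gamma((0,1))$ is open in $S$.
\end{definition}

A spine is connected and Runge, and $\Hcal_1(S,\Z)=\Hcal_1(V,\Z)$. We recall three standard facts from the topology of surfaces.

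\begin{enumerate}[(T1)]
\item Any Runge region $K_0$ is the first term of an exhaustion of $\Ncal$ by Runge regions $K_n$ with $K_n\subset K_{n+1}^\circ$.

\item A Runge region $V$ has a spine which is a graph. The edges outside a maximal tree of this graph determine loops $C_1,\ldots,C_m$ which form a basis of $\Hcal_1(V,\Z)$. Each of these loops runs once through an arc which the others do not meet.

\item Let $K$ and $V$ be Runge regions with $K\subset V^\circ$. Every component of $V\setminus K^\circ$ meets both $\partial(K)$ and $\partial(V)$, so $V$ is obtained from $K$ by attaching 1-handles and then a collar. More precisely, $V$ has a spine $K\cup b_1\cup\dots\cup b_k\subset V^\circ$, $k\ge0$, where the $b_j$ are disjoint arcs meeting $K$ exactly at their two endpoints. This spine has arbitrarily small neighborhoods $K'$ which are Runge regions with $V\setminus (K')^\circ\cong\partial(K')\times[0,1]$.
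\end{enumerate}

\section{Weierstrass Data, Flux and the L\'opez-Ros Deformation}\label{sec:wei}

We write $a\cdot b=\sum a_jb_j$ for $a,b\in\C^3$, and call $w\in\C^3$ {\em null} if $w\cdot w=0$. The null vectors $(1,\pm i,0)$ and $(0,i,1)$ form a basis of $\C^3$. A {\em null form} on a region $V$ is a nowhere vanishing $\C^3$-valued holomorphic 1-form $\Phi$ on $V$ with $\Phi\cdot\Phi=0$.

A smooth map $X$ into $\R^3$ is a conformal minimal immersion exactly when $\Phi=2\partial X$ is a null form \cite{Os}. In that case $dX=\operatorname{Re}\Phi$, and the {\em flux map} $p_X:\Hcal_1(V,\Z)\to\R^3$ is given by
\[
\int_C\Phi=i\,p_X(C).
\]
(The factor $2$ is omitted in \cite{AL}. This makes no difference to the theorem, since $p$ is arbitrary.) Conversely, a null form $\Phi$ with imaginary periods gives the conformal minimal immersion $\operatorname{Re}\int\Phi$.

A null form is {\em full} if $a\cdot\Phi\not\equiv0$ for all $a\in\C^3\setminus\{0\}$. This property survives any perturbation which is small enough on some fixed disc. A line in $\mathbb{CP}^2$ meets the conic $z\cdot z=0$ in at most two points, so $2\partial X$ is full if and only if $X$ is non-flat.

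\begin{definition}
$\Mcal(V)$ denotes the set of {\em non-flat} conformal minimal immersions into $\R^3$ on the region $V$.
\end{definition}

Let $w\neq0$ be a null vector, and let $\nu\in\R^3$ be a unit vector with $\nu\cdot w=0$. Then $w,\overline w,\nu$ is a basis of $\C^3$, in which a null form reads
\begin{equation}\label{eq:frame}
\Phi=\alpha\,w+\beta\,\overline w+\phi\,\nu,\qquad 2|w|^2\alpha\beta+\phi^2=0.
\end{equation}
If $\Phi$ is full, none of $\alpha,\beta,\phi$ vanishes identically. For every $h\in\Ocal(\Ncal)$, the {\em L\'opez-Ros deformation}
\begin{equation}\label{eq:LR}
\Phi^h=e^{h}\alpha\,w+e^{-h}\beta\,\overline w+\phi\,\nu
\end{equation}
is again a null form, and $\nu\cdot\Phi^h=\nu\cdot\Phi=\phi$.

\section{The Deformation Lemmas}\label{sec:approx}

In this section $V$ is a Runge region. We show how to extend a minimal immersion to $V$ with given flux (Corollary \ref{co:runge}), and how to translate a part of it (Corollary \ref{co:translate}).

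Periods will always be corrected by the next lemma. Its hypothesis allows the forms $\Phi_n$ to concentrate at a point $q$.

\begin{lemma}\label{lem:periods}
Let $\Phi$ be a full null form on $V$, let $q\in V$, and let $P:\Hcal_1(V,\Z)\to\C^3$ be a homomorphism. Let $\Phi_n$ be null forms on $V$ such that
\[
\int_C\Phi_n\to P(C)\qquad\text{and}\qquad\int_Cf\Phi_n\to\int_Cf\Phi
\]
for all $C\in\Hcal_1(V,\Z)$ and all $f\in\Ocal(\Ncal)$ with $f(q)=0$.

Then there are $f_n\in\Ocal(\Ncal)$, tending to $0$ uniformly on compact subsets of $\Ncal$, such that $\int_C(1+f_n)\Phi_n=P(C)$ for all $C$ when $n$ is large.
\end{lemma}

\begin{proof}
Take a graph $\Gamma$ and loops $C_1,\ldots,C_m$ as in (T2), and a non-constant $\zeta\in\Ocal(\Ncal)$ with $\zeta(q)=0$. We claim that the linear map
\[
T:\Ocal(\Ncal)\to(\C^3)^m,\qquad T(g)=\Big(\int_{C_j}g\,\zeta\,\Phi\Big)_{j=1,\ldots,m},
\]
is onto. Suppose that $a_1,\ldots,a_m\in\C^3$ satisfy $\sum_j\int_{C_j}g\,\zeta\,a_j\cdot\Phi=0$ for all $g\in\Ocal(\Ncal)$. By Theorem \ref{th:bishop}, the same holds for all continuous $g:\Gamma\to\C$. Taking $g$ supported in an arc which belongs to $C_j$ alone, we see that $\zeta\,a_j\cdot\Phi$ vanishes on that arc. Hence $a_j\cdot\Phi\equiv0$, and $a_j=0$ by fullness. This proves the claim.

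Fix a subspace $\mathcal{G}\subset\Ocal(\Ncal)$ which $T$ maps isomorphically onto $(\C^3)^m$. Define $T_n:\mathcal{G}\to(\C^3)^m$ by the same formula with $\Phi_n$ in place of $\Phi$. Then $T_n\to T|_{\mathcal{G}}$, so for large $n$ the maps $T_n$ have uniformly bounded inverses. The functions
\[
f_n=\zeta\;T_n^{-1}\Big(\Big(P(C_j)-\int_{C_j}\Phi_n\Big)_{j=1,\ldots,m}\Big)
\]
give the required periods, and they tend to $0$ in the finite dimensional space $\zeta\mathcal{G}$.
\end{proof}

\begin{lemma}\label{lem:extension}
Let $K\subset V^\circ$ be a Runge region. Every full null form $\Phi$ on $K$ is a uniform limit on $K$ of full null forms on $V$ whose periods on $K$ are those of $\Phi$.
\end{lemma}

\begin{proof}
Let $W$ be the union of $V$ and an open collar, and let $\omega\not\equiv0$ be a holomorphic 1-form on $K$. In a small neighborhood of $K$, all zeros of $\omega$ lie in $K$. There is a smooth $(1,0)$-form $\tilde\omega$ on $W$ which equals $\omega$ near $K$ and has no zeros outside $K$: extend $\omega$ along the handles in (T3), using that $\C\setminus\{0\}$ is connected, and then over the collar.

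Write $\tilde\omega=a\,dz$ in local charts. The form $\dbar a/a$, taken to be $0$ near $K$, is smooth on $W$ and independent of the chart. By Theorem \ref{th:dbar} it equals $\dbar u$ for some $u$. Thus $e^{-u}\tilde\omega$ is holomorphic on $W$, and $u$ is holomorphic near $K$. Choose $h_n\in\Ocal(\Ncal)$ with $u_n:=h_n-u\to0$ uniformly on $K$. Then $e^{u_n}\tilde\omega$ is holomorphic on $W$, has no zeros outside $K$, and equals $e^{u_n}\omega$ near $K$.

Now write $\Phi$ as in \eqref{eq:frame}, for any choice of $w$ and $\nu$, and apply this to $\alpha$ and to $\phi$. We get holomorphic forms $\alpha_n$ and $\phi_n$ on $W$, without zeros outside $K$, which near $K$ equal $e^{u_n}\alpha$ and $e^{u_n'}\phi$, where $u_n,u_n'\to0$ on $K$. The form $\beta_n=-\phi_n^2/(2|w|^2\alpha_n)$ equals $e^{2u_n'-u_n}\beta$ near $K$, so it is holomorphic on $W$ too. Therefore $\Phi_n=\alpha_nw+\beta_n\overline w+\phi_n\nu$ are null forms on $V$ which converge to $\Phi$ on $K$.

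Apply Lemma \ref{lem:periods} on the region $K$, with $P$ the period map of $\Phi$. For large $n$ the function $1+f_n$ has no zeros on $V$, and the forms $(1+f_n)\Phi_n$ are as required.
\end{proof}

We come to the main step. An identity between 1-forms {\em along} a spine $S$ means that both sides have the same integral over every path in $S$.

\begin{lemma}[The Jump Lemma]\label{lem:jump}
Let $S$ be a spine of $V$ with $S^\circ\ne\emptyset$, let $\gamma=\gamma(t)$ be a free arc in $S$, and let $\Phi$ be a full null form on $V$. Let $w\neq0$ be a null vector and $\nu\in\R^3$ a unit vector with $\nu\cdot w=0$.

Then for every $\epsilon>0$ there are a full null form $\Psi$ on $V$, an interval $J\subset(0,1)$ and a continuous map $E:S\to\C^3$ such that
\begin{enumerate}[\rm (i)]
\item $\Psi-\Phi=w\,\sigma+dE$ along $S$, where $\sigma=dt/|J|$ on $\gamma(J)$ and $\sigma=0$ elsewhere,
\item $\|E\|_{0,S}<\epsilon$, and
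\item $\|\nu\cdot(\Psi-\Phi)\|_{0,V}<\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a simple path or simple loop in $S$ {\em short} if its length is at most $L$. We fix $L$ so large that any two points of $S$ are joined by a short path and the short loops generate $\Hcal_1(V,\Z)$.

Decompose $\Phi$ as in \eqref{eq:frame} and write $\alpha=a(t)\,dt$ on $\gamma$. Since $\alpha\not\equiv0$, there is $t_0\in(0,1)$ with $a(t_0)\ne0$. Put $q=\gamma(t_0)$. For small $\delta>0$ let
\[
J=[t_0,t_0+\delta],\qquad J'=[t_0-\delta^2,t_0+\delta+\delta^2],\qquad \mu=\log\frac1{\delta\,a(t_0)},
\]
with any value of the logarithm. Let $\chi:S\to[0,1]$ be continuous, equal to $1$ on $\gamma(J)$ and to $0$ outside $\gamma(J')$. As $\gamma$ is free, such a function exists and vanishes on $S^\circ$. So Theorem \ref{th:bishop} gives $h\in\Ocal(\Ncal)$ with
\[
\|h-\mu\chi\|_{0,S}<\delta.
\]
Let $\Phi_\delta=\Phi^h$ be the deformation \eqref{eq:LR}, and consider along $S$ the remainder
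\[
R_\delta=\Phi_\delta-\Phi-w\,\sigma=(e^h\alpha-\alpha-\sigma)\,w+(e^{-h}-1)\beta\,\overline w.
\]
On $S$ we have $e^{\pm h}=(1+O(\delta))e^{\pm\mu\chi}$ and $1\le|e^{\mu\chi}|\le|e^\mu|=O(1/\delta)$ as $\delta\to0$. Hence:
\begin{itemize}
\item outside $\gamma(J')$, where $\chi=0$, we have $R_\delta=O(\delta)$;
\item on $\gamma(J'\setminus J)$, which has length $O(\delta^2)$, we have $R_\delta=O(1/\delta)$;
\item on $\gamma(J)$, which has length $O(\delta)$, we have $e^ha=(1+O(\delta))/\delta$ and so $R_\delta=O(1)$.
\end{itemize}
It follows that, uniformly over all short paths and loops $c$,
\begin{equation}\label{eq:L1}
\int_c|R_\delta|=O(\delta)\qquad\text{and}\qquad\int_c|\Phi_\delta|=O(1).
\end{equation}

For a loop $C$ in $S$, the integral $\kappa(C)=\int_C\sigma$ counts with signs the passages of $C$ through $\gamma$. It defines a homomorphism on $\Hcal_1(V,\Z)$ which is independent of $\delta$. By \eqref{eq:L1},
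\[
\lim_{\delta\to0}\int_Cf\Phi_\delta=\int_Cf\Phi+\kappa(C)f(q)\,w\qquad\text{for all }f\in\Ocal(\Ncal).
\]
This holds for short loops, and hence for all homology classes. So Lemma \ref{lem:periods} applies along the sequence $\delta=1/n$, with $P(C)=\int_C\Phi+\kappa(C)w$. It gives $f_\delta\in\Ocal(\Ncal)$, tending to $0$ uniformly on $V$, such that
\[
\Psi=(1+f_\delta)\,\Phi_\delta
\]
has period map $P$.

For small $\delta$ the form $\Psi$ is a null form on $V$, and it is full because it tends to $\Phi$ on $S^\circ$. The form $\Psi-\Phi-w\sigma=R_\delta+f_\delta\Phi_\delta$ has no periods along $S$, so it has a primitive $E$ vanishing at a chosen point. By \eqref{eq:L1}, $\|E\|_{0,S}\to0$. Finally, $\nu\cdot(\Psi-\Phi)=f_\delta\,\phi$ tends to $0$ uniformly on all of $V$.
\end{proof}

We apply the lemma first to arcs which lie on loops, and then to arcs which together separate the spine.

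\begin{corollary}\label{co:runge}
Let $K\subset V^\circ$ be a Runge region, let $X\in\Mcal(K)$, and let $p:\Hcal_1(V,\Z)\to\R^3$ be a homomorphism extending $p_X$. Then $X$ is a uniform limit on $K$ of immersions $Y\in\Mcal(V)$ with $p_Y=p$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:extension}, approximate $2\partial X$ by a full null form $\Phi$ on $V$ with the same periods on $K$. Let $S=K\cup b_1\cup\dots\cup b_k$ be as in (T3), and close each $b_j$ to a loop $C_j$ by a path in $K$. These loops and those in $K$ generate $\Hcal_1(V,\Z)$.

An application of Lemma \ref{lem:jump} with $\gamma=b_j$ adds exactly $w$ to the period on $C_j$. It keeps the periods on $K$ and on the other $C_l$, and it changes integrals over paths in $K$ as little as we wish. Each vector $ip(C_j)-\int_{C_j}\Phi$ is a sum of at most three non-zero null vectors. So at most $3k$ applications give a full null form $\Psi$ on $V$ with period map $ip$. Take $Y=X(x_0)+\operatorname{Re}\int_{x_0}\Psi$ with $x_0\in K$.
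\end{proof}

\begin{corollary}\label{co:translate}
Let $S=A\cup B\cup\gamma_1\cup\dots\cup\gamma_k$ be a spine of $V$. Here $A$ and $B$ are disjoint compact sets, $A^\circ\neq\emptyset$, and the $\gamma_j$ are disjoint arcs from $A$ to $B$ which meet $A\cup B$ only at their endpoints. Let $v\in\R^3\setminus\{0\}$, and let $\nu\in\R^3$ be a unit vector orthogonal to $v$.

Then for all $X\in\Mcal(V)$ and $\epsilon>0$ there are $Y\in\Mcal(V)$ with $p_Y=p_X$ and a function $\tau:S\to[0,1]$, equal to $0$ on $A$ and to $1$ on $B$, such that
\[
\|Y-(X+\tau v)\|_{0,S}<\epsilon\qquad\text{and}\qquad\|\nu\cdot(Y-X)\|_{0,V}<\epsilon.
\]
\end{corollary}

\begin{proof}
The vector $w=v+i\,\nu\times v$ is null and $\nu\cdot w=0$. Starting from $\Phi=2\partial X$, apply Lemma \ref{lem:jump} with this $w$ to the free arcs $\gamma_1,\ldots,\gamma_k$ in turn. The resulting forms $\sigma_j$ add up to $d\tau$, where $\tau$ is $0$ on $A$, is $1$ on $B$, and is monotone on each $\gamma_j$. So the last form $\Psi$ satisfies $\Psi-\Phi=d(\tau w+E)$ along $S$, with $\|E\|_{0,S}$ and $\|\nu\cdot(\Psi-\Phi)\|_{0,V}$ as small as we wish. In particular $\Psi$ has the periods of $\Phi$. Take $Y=X(x_0)+\operatorname{Re}\int_{x_0}\Psi$ with $x_0\in A$.
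\end{proof}

\section{Properness with Prescribed Conformal Structure}\label{sec:proper}

Fix $\theta\in(0,\pi/2)$ and a continuous function $\rho:\Ncal\to\R$. For $x\in\R^3$ put
\[
\ell_\pm(x)=x_3\pm\tan(\theta)\,x_1,\qquad F(x)=\max\{\ell_+(x),\ell_-(x)\}=x_3+\tan(\theta)|x_1|.
\]
The following lemma carries the inequality $F\circ X>\rho$ from one region to a larger one.

\begin{lemma}\label{lem:step}
Let $K$ and $V$ be Runge regions with $K\subset V^\circ$, and let $X\in\Mcal(V)$ satisfy $F\circ X>\rho$ on $K$. Then $X$ is a uniform limit on $K$ of immersions $Y\in\Mcal(V)$ such that $p_Y=p_X$ and $F\circ Y>\rho$ on $V$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:step}}

We first extend inequalities along arcs.

\begin{claim}\label{cl:arcs}
Let $K\cup r_1\cup\dots\cup r_k$ be a spine of $V$, where the $r_j$ are disjoint arcs and each $r_j\cap K$ consists of one or both endpoints of $r_j$. Then $X$ is a uniform limit on $K$ of immersions $Y\in\Mcal(V)$ with $p_Y=p_X$ such that, for all $j$ and all $G\in\{\ell_+,\ell_-,F\}$,
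\[
G\circ X>\rho\ \text{ on }r_j\cap K\quad\Longrightarrow\quad G\circ Y>\rho\ \text{ on }r_j.
\]
\end{claim}

\begin{proof}
At each point of $r_j\cap K$ take an initial subarc of $r_j$. Choose these subarcs disjoint, and so small that each inequality $G\circ X>\rho$ valid at the initial point is valid on the subarc. Let $B$ be the closure of what remains of the $r_j$, and let $A=K$. Take $v=(0,0,\lambda)$, with $\lambda>0$ so large that $G\circ X+\lambda>\rho$ on $B$ for all three $G$.

We have $G(X+\tau v)=G(X)+\tau\lambda$. So for any $\tau$ as in Corollary \ref{co:translate}, the map $X+\tau v$ satisfies the required inequalities with a margin independent of $\tau$. Apply that corollary with $\nu=(1,0,0)$ and small $\epsilon$.
\end{proof}

We now modify $X$ finitely many times, keeping its name and its flux. Each modification is as small as we wish on a specified compact set containing $K$. We always take it so small that the strict inequalities already obtained on compact subsets of that set persist.

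\smallskip
\noindent{\bf First step: the handles.} Apply Claim \ref{cl:arcs} to the arcs $b_j$ of (T3). Then $F\circ X>\rho$ on $K\cup b_1\cup\dots\cup b_k$, and hence on a neighborhood $K'$ as in (T3). Replacing $K$ by $K'$, we may assume that
\[
V\setminus K^\circ=\partial(K)\times[0,1],\qquad\text{with }\partial(K)=\partial(K)\times\{0\}.
\]

\smallskip
\noindent{\bf Second step: the rims.} At every point of $\partial(K)$, either $\ell_+\circ X>\rho$ or $\ell_-\circ X>\rho$. So we can divide $\partial(K)$ into finitely many arcs $I$, meeting only at their endpoints, and choose $\ell_I\in\{\ell_+,\ell_-\}$ with $\ell_I\circ X>\rho$ on $I$. Apply Claim \ref{cl:arcs} to the arcs $\{x\}\times[0,1]$, where $x$ runs over the division points. Afterwards, for every $I$,
\begin{equation}\label{eq:rim}
\ell_I\circ X>\rho\quad\text{on the rim}\quad U_I=(I\times\{0\})\cup(\partial(I)\times[0,1]).
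\end{equation}

\smallskip
\noindent{\bf Third step: the rectangles.} We treat the rectangles $\Omega_I=I\times[0,1]$ one at a time. By \eqref{eq:rim}, there are an arc $I'\subset I\setminus\partial(I)$ and $\eta\in(0,1)$ such that $B=I'\times[\eta,1]$ satisfies
\begin{equation}\label{eq:gap}
\ell_I\circ X>\rho\quad\text{on }\overline{\Omega_I\setminus B}.
\end{equation}
Let $A=V\setminus(\Omega_I\setminus U_I)$, and let $\gamma=\{s\}\times[0,\eta]$, where $s$ is an interior point of $I'$. Then $S=A\cup B\cup\gamma$ is a spine of $V$, because it is obtained from $V$ by removing two L-shaped channels which open onto $\partial(V)$. See Figure \ref{fig:rectangle}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.85]
\fill[gray!25] (-1.5,-0.8) rectangle (7.5,2.6);
\fill[white] (0,0) rectangle (6,2.7);
\filldraw[fill=gray!55] (0.6,0.7) rectangle (5.4,2.6);
\draw[very thick] (0,2.6)--(0,0)--(6,0)--(6,2.6);
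\draw[very thick] (3,0)--(3,0.7);
\draw[dashed] (-1.5,2.6)--(7.5,2.6);
\node at (3,1.65) {$B$};
\node at (-0.8,-0.3) {$A$};
\node[right] at (3,0.33) {$\gamma$};
\node[right] at (6,1.3) {$U_I$};
\node[right] at (7.5,2.6) {$\partial(V)$};
\end{tikzpicture}
\end{center}
\caption{The spine $S$ near the rectangle $\Omega_I$.}\label{fig:rectangle}
\end{figure}

Write $\ell_I=\ell_\pm$ and put $v=\lambda(\mp1,0,\tan\theta)$, so that $\ell_\pm(v)=0$ and $\ell_\mp(v)=2\lambda\tan\theta$. Choose $\lambda>0$ so large that
\begin{equation}\label{eq:push}
\ell_\mp\circ(X+v)>\rho\quad\text{on }B.
\end{equation}
Apply Corollary \ref{co:translate}, with $\nu$ a unit normal to the plane $\{\ell_\pm=0\}$. The new immersion $Y$ is close to $X+v$ on $B$, and $\ell_\pm\circ Y$ is close to $\ell_\pm\circ X$ on all of $V$. By \eqref{eq:push} and \eqref{eq:gap}, we get $\ell_\mp\circ Y>\rho$ on $B$ and $\ell_\pm\circ Y>\rho$ on $\Omega_I\setminus B$. Thus $F\circ Y>\rho$ on $\Omega_I$.

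Moreover, $Y$ is close to $X$ on $A$. This set contains $K$, all the rims and all the other rectangles, so the inequalities already obtained there persist. After the last rectangle we have $F\circ Y>\rho$ on $V$. \qed

\subsection{The Main Theorem}

\begin{theorem}\label{th:main}
Let $\theta\in(0,\pi/2)$, let $\rho:\Ncal\to\R$ be continuous, and let $p:\Hcal_1(\Ncal,\Z)\to\R^3$ be a homomorphism. Let $M\subset\Ncal$ be a Runge region, whose boundary need not be smooth. Suppose that $Y\in\Mcal(M)$ satisfies $p_Y=p|_{\Hcal_1(M,\Z)}$ and $Y_3+\tan(\theta)|Y_1|>\rho$ on $M$.

Then for every $\epsilon>0$ there is a conformal minimal immersion $X:\Ncal\to\R^3$ such that
\begin{itemize}
\item $p_X=p$,
\item $X_3+\tan(\theta)|X_1|>\rho$ on $\Ncal$, and
\item $\|X-Y\|_{1,M}<\epsilon$.
\end{itemize}
\end{theorem}

\begin{proof}
Adding a thin collar to $M$, we get a smoothly bounded Runge region $K_0$, with $M\subset K_0^\circ$, on which $Y_0=Y$ still satisfies the hypotheses. Take an exhaustion $\{K_n\}_{n\ge0}$ as in (T1), and put $K_{-1}=M$ and $\epsilon_{-1}=1$.

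Suppose that $Y_n\in\Mcal(K_n)$ has flux $p|_{\Hcal_1(K_n,\Z)}$ and satisfies $F\circ Y_n>\rho$ on $K_n$. By the interior estimates for harmonic functions, we can choose $\epsilon_n\in(0,\epsilon_{n-1}/2)$ with the following property:
\begin{enumerate}
\item[$(*)_n$] every harmonic map $Z:K_n^\circ\to\R^3$ with $|Z-Y_n|\le2\epsilon_n$ is an immersion on $K_{n-1}$, satisfies $F\circ Z>\rho$ there, and has $\|Z-Y_n\|_{1,K_{n-1}}<\epsilon$.
\end{enumerate}
Corollary \ref{co:runge}, followed by Lemma \ref{lem:step}, gives $Y_{n+1}\in\Mcal(K_{n+1})$ with flux $p|_{\Hcal_1(K_{n+1},\Z)}$ such that
\[
F\circ Y_{n+1}>\rho\ \text{ on }K_{n+1}\qquad\text{and}\qquad\|Y_{n+1}-Y_n\|_{0,K_n}<\epsilon_n.
\]

The maps $Y_n$ converge with their derivatives, uniformly on compact sets, to a harmonic map $X:\Ncal\to\R^3$. Hence $\partial X\cdot\partial X=0$ and $\int_C2\partial X=ip(C)$ for every loop $C$. Since $\|X-Y_n\|_{0,K_n}\le\sum_{j\ge n}\epsilon_j\le2\epsilon_n$, property $(*)_n$ applies to $X$ for every $n$. So $X$ is an immersion with $F\circ X>\rho$ on $\Ncal$, and $(*)_0$ gives $\|X-Y\|_{1,M}<\epsilon$.
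\end{proof}

Suppose now that $F\circ Y>1$ on $M$, as in \cite[Theorem 5.6]{AL}. Take for $\rho$ a positive proper continuous function, scaled so that $\rho\le1$ on $M$. Then $F\circ X>\rho$ is positive and proper, which is the conclusion of that theorem. Theorem I is the case in which $M$ is a closed coordinate disc and $Y$ is a piece of Enneper's surface, translated upwards until $Y_3>1$ on $M$.

\end{document}
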